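\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\la}{\lessapprox}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Global solutions of MKG in 2D]{Almost optimal global well-posedness for the Maxwell-Klein-Gordon system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maxwell-Klein-Gordon system in two space dimensions and in Coulomb gauge is shown to be globally well-posed in $H^s\times H^{s-1}$ for every $s>\half$. The data may have arbitrary size and arbitrary total charge, and for $\half<s<1$ the norm of the solution grows at most polynomially. The exponent $\half$ cannot be lowered, because the Gauss law is discontinuous for $s<\half$. The main step is to show that data whose first derivatives have size $\kappa$ give solutions which live almost up to time $\kappa^{-2}$. This is proved by means of the energy flux through null planes.
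\end{abstract}
\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.5em}{\it 2020 Mathematics Subject Classification:} 35Q40, 35L70}

\section{Introduction and main results}

We study the Cauchy problem for the Maxwell-Klein-Gordon system
\begin{equation}\label{MKG}
D_\mu D^\mu\phi=m^2\phi,\qquad \partial^\nu F_{\mu\nu}=\Im(\phi\,\overline{D_\mu\phi})
\end{equation}
on $\R^{1+2}$ with the metric $\mathrm{diag}(-1,1,1)$. Here $m\ge0$, the field $\phi$ is complex, the potential $A_\mu$ is real, $D_\mu=\partial_\mu+iA_\mu$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. The conserved energy lies at the level of $H^1$, and the scaling critical space is $L^2$. Our question is how rough the data can be if the solution is to exist for all time.

We first recall what is known. In three space dimensions Klainerman and Machedon \cite{KM} found the null structure of the system and proved global well-posedness for finite energy. The local theory was pushed to $s>\half$ by Machedon and Sterbenz \cite{MS}. The global theory lags behind. Keel, Roy and Tao \cite{KRT} reached $s>\frac{\sqrt3}{2}$, and Gavrus \cite{G} showed how to obtain $s>\frac56$.

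In two space dimensions Moncrief \cite{M} constructed global solutions for data in $H^2$. Czubak and Pikula \cite{CP} proved local well-posedness in Coulomb gauge for $\phi,A\in H^s$, $s>\half$. Pecher \cite{P} obtained local solutions with $\phi\in H^s$ and $A\in H^l$ down to $s>\half$, $l>\frac14$, in Coulomb and in Lorenz gauge; see \cite{P1} for the temporal gauge. We know of no result which continues these solutions globally for any $s<1$. For the Maxwell-Dirac system D'Ancona and Selberg \cite{DS} proved global well-posedness at the corresponding low regularity. They use that the conserved charge is the square of the $L^2$-norm of the spinor. The charge of a Klein-Gordon field has no sign and controls no norm.

In this paper we prove global well-posedness for all $s>\half$. We work in Coulomb gauge, so that $A=(A_1,A_2)$ satisfies $\dv A=0$. Put
$$\Pi=D_0\phi,\quad \rho=\Im(\phi\overline\Pi),\quad \JJ(f,g)=\Im(f\nabla\bar g),\quad j=\JJ(\phi,\phi)-|\phi|^2A,$$
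and let $\PP$ be the projection onto divergence-free fields. Then \eqref{MKG} becomes
\begin{equation}\label{C}
\begin{aligned}
\partial_t\phi+iA_0\phi&=\Pi,\\
\partial_t\Pi+iA_0\Pi&=\Delta\phi+2iA\cdot\nabla\phi-|A|^2\phi-m^2\phi,\\
\partial_t^2A-\Delta A&=\PP j,\qquad -\Delta A_0=\rho .
\end{aligned}
\end{equation}

We need some notation. Fix a smooth radial $\chi$ with $0\le\chi\le1$, $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. The multiplier with symbol $\chi(\xi/\lambda)$ is denoted by $P_{\le\lambda}$. We set $P_1=P_{\le1}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for dyadic $\lambda\ge2$. The Poisson equation is solved by $A_0=a_0+\alpha_0$, where
$$a_0(x)=\frac1{(2\pi)^2}\int(e^{ix\cdot\xi}-1)\frac{\chi(\xi)\widehat\rho(\xi)}{|\xi|^2}\,d\xi,\qquad \alpha_0=(-\Delta)^{-1}(1-P_1)\rho .$$
We do not require $\nabla A_0\in L^2$, which would force the total charge to vanish.

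\begin{Def}
Let $\HH^s$ be the space of all $U=(\phi,\Pi,A,\partial_tA)$ in $H^s\times H^{s-1}\times H^s\times H^{s-1}$ whose last two components are real divergence-free vector fields. Let $\HH^\infty=\bigcap_s\HH^s$. Solutions of \eqref{C} which are continuous with values in $\HH^\infty$ are called smooth.
\end{Def}

The main theorem reads as follows.

\begin{theorem}\label{T1}
Let $m\ge0$. For every $U_0\in\HH^\infty$ the system \eqref{C} has a unique smooth solution on $\R\times\R^2$ with $U(0)=U_0$. For every $s>\half$ the map $U_0\mapsto U$ extends uniquely to a continuous map
$$\HH^s\longrightarrow C^0(\R,\HH^s),$$
where the target carries the topology of locally uniform convergence. The extension solves \eqref{C} in the sense of distributions. If $\half<s<1$ and $\|U_0\|_{\HH^s}\le R$, then
\begin{equation}\label{growth}
\|U(t)\|_{\HH^s}\le C(s,m,R)\,(1+|t|)^{\frac2{2s-1}}\qquad(t\in\R).
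\end{equation}
\end{theorem}

\noindent{\bf Remarks:} 1. The exponent $\half$ is optimal in the following sense. Let $0\ne g\in C_c^\infty$ be real, $\phi_n=n^{-1/2}e^{inx_1}g$ and $\Pi_n=-in\phi_n$. For $s<\half$ we have $(\phi_n,\Pi_n,0,0)\to0$ in $\HH^s$, but $\rho_n=g^2$ for all $n$. Thus the electric field $\partial_tA-\nabla A_0$ is not a continuous function of the data, even at $t=0$ and with values in distributions.\\
2. We make no claim about the endpoint $s=\half$, nor about the local solutions of \cite{P} with $l\le\half$.\\
3. The rough solutions are also locally unique in the iteration space of Section \ref{S3}.\\[0.3em]

Theorem \ref{T1} follows by scaling from the next result.

\begin{theorem}\label{T2}
Let $\half<s<1$, $0<\epsilon\le\frac1{10}$ and $R\ge1$. There exists $\kappa_0>0$ with the following property. Let $0<\kappa\le\kappa_0$ and $0\le m\le\kappa$, and let $U$ be a smooth solution on $[0,T]$ with
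$$\|(\phi,A)(0)\|_{L^2}\le R,\qquad \|(\nabla\phi,\Pi,\nabla A,\partial_tA)(0)\|_{H^{s-1}}\le\kappa,\qquad T\le\kappa^{-2+8\epsilon}.$$
Then $\|U(t)\|_{\HH^s}\le\kappa^{-1}$ on $[0,T]$.
\end{theorem}

Scaling by a factor $N$ produces data with $\kappa\sim N^{-s}$, and the solution must then be controlled for a time of order $N\sim\kappa^{-1/s}$. This is why a lifespan $\kappa^{-2+}$ gives exactly the range $s>\half$.

To prove Theorem \ref{T2} we cut the solution at frequency one. The energy of the low frequency part is almost conserved. This is the idea of Bourgain \cite{B} and of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, which is also the basis of \cite{KRT} and \cite{G}. Unlike those papers, we do not add up energy increments over short time intervals. We control the energy flux through null planes on the whole interval. The flux shows that the profile of the low frequency Maxwell field is H\"older continuous of order $\half$ in time, with a constant which is quadratic in $\kappa$. Therefore this field satisfies the null form estimate of a free wave almost up to time $\kappa^{-2}$ (Lemma \ref{key}). This estimate controls both the high frequencies and the errors in the flux identity.

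The pairing of plane wave decompositions with characteristic energy estimates is taken from Tataru's work on wave maps \cite{T}; see also \cite{KRoT} and \cite{GJT}. The localization to cubes goes back to Klainerman and Tataru \cite{KT}. Lemma \ref{transfer} is a relative of the logarithmic interpolation lemma of Hadac, Herr and Koch \cite{HHK}. The range of the local theory in Section \ref{S3} is that of \cite{CP}. We include a proof because we admit charged data.

\section{Preliminaries}

From now on $\half<s<1$. We write $I=[0,T]$, $L^pL^q=L^p(I,L^q(\R^2))$ and $L^p_{tx}=L^pL^p$. The letter $J$ denotes subintervals of $I$, and $\lambda,\mu,\nu$ are dyadic numbers. We say that $f$ has frequency $\le\lambda$ if its spatial Fourier transform is supported in $|\xi|\le\lambda$. The dot product is bilinear, $\omega^\perp=(-\omega_2,\omega_1)$, and $\tau_yf=f(\cdot-y)$. We set
$$f_\lambda=P_\lambda f,\qquad f^\flat=P_{\le1/8}f,\qquad f^\sharp=f-f^\flat,\qquad \|f\|_Z=\|f^\flat\|_{L^\infty}+\|f^\sharp\|_{H^s}.$$
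Note that $\|f\|_Z\lesssim\|f\|_{H^s}$ and that $f^\flat g^\flat h^\flat$ has frequency $\le\frac34$. Choose a real even $\chi_0\in C_c^\infty$ with $\sum_{c\in\mathbb Z^2}\chi_0(\cdot-c)=1$, and let $Q^\lambda_c$ have the symbol $\chi_0(\xi/\lambda-c)$.

\begin{lemma}\label{sob}
The following estimates hold:
\begin{gather}
\|fgh-f^\flat g^\flat h^\flat\|_{H^{s-1}}\lesssim\|f\|_Z\|g\|_Z\|h\|_Z,\label{cubic}\\
\|fg\|_{H^{2s-2}}\lesssim\|f\|_Z\|g\|_{H^{s-1}},\qquad \sup_{|\xi|\le2}|\widehat{fg}(\xi)|\lesssim\|f\|_{H^s}\|g\|_{H^{s-1}},\label{rho}\\
\|fg\|_{H^{s-1}}\lesssim\|f\|_{H^{2s}}\|g\|_{H^{s-1}},\qquad \|fg\|_{H^s}\lesssim\|f\|_{H^{2s}}\|g\|_Z.\label{mult}
\end{gather}
\end{lemma}
\begin{proof}
In \eqref{cubic} the terms with one or two factors $\sharp$ lie in $L^2$, since $H^s\subset L^4$. For three such factors use $H^s\subset L^{6/(2-s)}$ and $L^{2/(2-s)}\subset H^{s-1}$. The second bound in \eqref{rho} follows from Cauchy-Schwarz and $s\ge1-s$. The others follow from the Sobolev multiplication law, because $2s>1$ and $f^\flat$ is bounded with all its derivatives.
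\end{proof}

\begin{Def}
For a frequency localized vector field $V$ on $I\times\R^2$ we define the flux through null planes by
$$\Phi(V)=\sup_{\omega\in S^1,\,y\in\R}\Big(\int_I\int_{x\cdot\omega=t+y}|\omega^\perp\cdot V|^2\,d\ell\,dt\Big)^{1/2},$$
where $d\ell$ is arc length, and we set
$$\|V\|_G=\Phi(V)+\|V\|_{L^\infty L^2},\qquad \|V\|_{G_*}=\sup_{\lambda\ge1}\Big(\sum_c\|Q_c^\lambda V\|_G^2\Big)^{1/2}.$$
For a vector field $b$ with profile $w(t)=e^{-it|\nabla|}b(t)$ we set
\begin{align*}
M(b)&=\|b\|_{L^\infty L^2}+\sup_{\|V\|_G\le1}\|b\cdot V\|_{L^2_{tx}},\\
\|b\|_X&=\|b\|_{L^\infty L^2}+T^{1/2}\sup_{t\ne t'}|t-t'|^{-1/2}\|w(t)-w(t')\|_{L^2}.
\end{align*}
\end{Def}

The norms $G$, $G_*$ and $M$ are invariant under translations and complex conjugation. Hence convolution with an integrable scalar kernel is bounded in each of them. Bounded scalar Fourier multipliers are bounded in $X$. We have $\|V\|_G\lesssim\|V\|_{G_*}$, and the converse holds if $V$ has frequency $\lesssim1$. By Bernstein's inequality in the direction $\omega$, a function $f$ of frequency $\lesssim\mu$ satisfies
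\begin{equation}\label{trace}
\Big(\int_I\int_{x\cdot\omega=t+y}|f|^2\,d\ell\,dt\Big)^{1/2}\lesssim(T\mu)^{1/2}\|f\|_{L^\infty L^2}.
\end{equation}
Finally,
\begin{equation}\label{Mtriv}
M(b)\le\|b\|_{L^\infty L^2}+T^{1/2}\|b\|_{L^\infty_{tx}}.
\end{equation}

By a free wave we mean a function $e^{\pm it|\nabla|}f$.

\begin{lemma}\label{plane}
Let $\widehat f$ be supported in a ball of radius $\lambda>0$ with arbitrary centre. Then
$$e^{\pm it|\nabla|}f(x)=\int_{S^1}f_\omega(x\cdot\omega-t)\,d\omega,\qquad \int_{S^1}\|f_\omega\|_{L^2(\R)}\,d\omega\lesssim\lambda^{1/2}\|f\|_{L^2}.$$
If $f$ is a divergence-free vector field, then
\begin{equation}\label{free}
\|e^{\pm it|\nabla|}f\cdot V\|_{L^2_{tx}}\lesssim\lambda^{1/2}\|f\|_{L^2}\Phi(V).
\end{equation}
\end{lemma}
\begin{proof}
In polar coordinates $f_\omega(y)=(2\pi)^{-2}\int_0^\infty e^{\mp iry}\widehat f(\mp r\omega)\,r\,dr$. Let $\xi_0$ be the centre of the ball. By Plancherel $\int\|f_\omega\|^2_{L^2}d\omega\lesssim(|\xi_0|+\lambda)\|f\|_{L^2}^2$. The set of $\omega$ with $f_\omega\ne0$ has measure $\lesssim\lambda/(|\xi_0|+\lambda)$, so Cauchy-Schwarz gives the first claim. If $\dv f=0$, then $f_\omega$ is parallel to $\omega^\perp$. Foliating $I\times\R^2$ by the planes $x\cdot\omega=t+y$ we obtain $\|f_\omega(x\cdot\omega-t)\cdot V\|_{L^2_{tx}}\le\|f_\omega\|_{L^2}\Phi(V)$.
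\end{proof}

\begin{lemma}\label{transfer}
Let $\dv b=0$. If $b$ has frequency $\lesssim\lambda$, where $\lambda>0$, then
\begin{equation}\label{B1}
\|b\cdot V\|_{L^2_{tx}}\lesssim\lambda^{1/2}\log(2+\lambda T)\|b\|_X\|V\|_G.
\end{equation}
For $\lambda\ge1$ and $b$ of any frequency,
\begin{equation}\label{B2}
\|P_{\le\lambda}(b\cdot V)\|_{L^2_{tx}}\lesssim\lambda^{1/2}\log(2+\lambda T)\|b\|_X\|V\|_{G_*}.
\end{equation}
The same bounds hold with $\bar b$ on the left.
\end{lemma}
\begin{proof}
Normalize the norm of $V$ to be one, and denote the expression on the left by $Kb$. For a free wave $b$ we have $\|Kb\|_{L^2_{tx}}\lesssim\lambda^{1/2}\|b(0)\|_{L^2}$. In the first case this is \eqref{free}. In the second case write $Kb=\sum_cP_{\le\lambda}(b_c\cdot Q_c^\lambda V)$, where $b_c$ is the Fourier restriction of $b$ to a ball of radius $O(\lambda)$ around $-\lambda c$. Then apply \eqref{free} and Cauchy-Schwarz in $c$. In both cases Bernstein's inequality also gives $\|Kb(t)\|_{L^2}\lesssim\lambda\|b(t)\|_{L^2}$.

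Now let $\|b\|_X=1$. Divide $I$ into $2^k$ equal intervals, and let $w_k$ be the step function which agrees with the profile $w$ at their left endpoints. On each of these intervals $w_k-w_{k-1}$ is constant, with $L^2$-norm $\le2^{-k/2}$. Applying the free estimate on each interval and summing the squares, we find
$$\|Ke^{it|\nabla|}(w_k-w_{k-1})\|_{L^2_{tx}}\lesssim\lambda^{1/2}.$$
The same holds for $w_0$. Choose $n$ with $2^n\sim2+\lambda T$. Since $\|w-w_n\|_{L^\infty L^2}\le2^{-n/2}$, the remainder contributes $\lesssim T^{1/2}\lambda2^{-n/2}\lesssim\lambda^{1/2}$. Sum over $k\le n$.
\end{proof}

\begin{Def}
For a scalar function $\psi$ let
$$\|\psi\|_S^2=\sum_{\mu\ge1}\mu^{2s-2}\big(\mu^2\|\psi_\mu\|^2_{L^\infty L^2}+\|\nabla\psi_\mu\|_{G_*}^2\big),$$
and let $\|\psi\|_{S'}$ be defined by the same sum over $\mu\ge2$. For a real divergence-free $A$ put $W=\partial_tA+i|\nabla|A$, and for a vector field $j$ let
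\begin{align*}
\|A\|_Y^2&=\sum_{\lambda\ge2}\lambda^{2s-2}\|W_\lambda\|_X^2,\\
[j]^2&=\sum_{\lambda\ge2}\lambda^{2s-2}\sup_J\frac1{|J|}\Big\|\int_Je^{-it|\nabla|}\PP j_\lambda\,dt\Big\|_{L^2}^2.
\end{align*}
\end{Def}

If $\partial_t^2A-\Delta A=\PP j$, then $(\partial_t-i|\nabla|)W=\PP j$. Therefore
\begin{equation}\label{Y}
\|A\|_Y\lesssim\|W(0)\|_{H^{s-1}}+T^{1/2}[j].
\end{equation}
Cauchy-Schwarz in time gives $[j]\lesssim\|j\|_{L^2H^{s-1}}$. By duality,
\begin{equation}\label{dual}
\Big\|\int_Je^{-it|\nabla|}\PP j_\lambda\,dt\Big\|_{L^2}\le\sup_b\Big|\int_J\int b\cdot j\,dx\,dt\Big|,
\end{equation}
where $b$ runs over the divergence-free free waves with $\|b(0)\|_{L^2}\le1$ and Fourier support in $\lambda/2\le|\xi|\le2\lambda$.

\begin{lemma}\label{null}
Let $\alpha=A-P_1A$. Then
$$\|\alpha\cdot\nabla\psi\|_{L^2H^{s-1}}\lesssim\log(2+T)\|A\|_Y\|\psi\|_S,\qquad [\JJ(\psi,\psi')]\lesssim\|\psi\|_S\|\psi'\|_S.$$
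\end{lemma}
\begin{proof}
We have $\alpha=\sum_{\lambda\ge2}A_\lambda$ and $A_\lambda=\Im|\nabla|^{-1}W_\lambda$. Write
$$\||\nabla|^{-1}W_\lambda\|_X=\lambda^{-s}x_\lambda,\qquad \|\nabla\psi_\mu\|_{G_*}=\mu^{1-s}y_\mu,$$
so that $\|x\|_{\ell^2}\lesssim\|A\|_Y$ and $\|y\|_{\ell^2}\le\|\psi\|_S$. Let $L_\lambda=\log(2+\lambda T)$. We estimate $A_\lambda\cdot\nabla\psi_\mu$ in $L^2H^{s-1}$.

If $\lambda\ll\mu$, the product has frequency $\sim\mu$, and \eqref{B1} gives the bound $\lambda^{1/2-s}L_\lambda x_\lambda y_\mu$. We sum in $\ell^1_\lambda$ and $\ell^2_\mu$. If $\lambda\gg\mu$, it has frequency $\sim\lambda$, and \eqref{B1} gives $\lambda^{-1/2}\mu^{1-s}L_\lambda x_\lambda y_\mu$, which is summable. If $\lambda\sim\mu$, we use \eqref{B2} for each output frequency $\nu\lesssim\mu$ and obtain
$$\sum_{\nu\lesssim\mu}\nu^{s-1/2}L_\nu\,\mu^{1-2s}x_\lambda y_\mu\lesssim\mu^{1/2-s}L_\mu x_\lambda y_\mu .$$
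This proves the first estimate.

For the second let both norms be one. By \eqref{dual} we have to bound integrals of the form $\int_J\int\psi_\mu\,b\cdot\nabla\bar\psi'_{\mu'}$. Since $\dv b=0$, the derivative can be moved to the factor of lower frequency, so we may assume $\mu'\le\mu$. By \eqref{free} the integral is $\lesssim|J|^{1/2}\mu^{-s}\lambda^{1/2}\mu'^{\,1-s}$. It vanishes unless $\mu\sim\lambda$ or $\mu\sim\mu'\gg\lambda$. The sum over $\mu,\mu'$ is therefore $\lesssim|J|^{1/2}\lambda^{3/2-2s}$. After multiplication by $|J|^{-1/2}\lambda^{s-1}$ this is square summable in $\lambda$.
\end{proof}

The flux is controlled by the following identity. If $\partial_t\EE-\dv\FF=r$ and $\EE\ge0$, with smooth functions which are integrable in $x$, then
\begin{equation}\label{half}
\int_{x\cdot\omega>t_1+y}\!\!\EE(t_1)+\int_0^{t_1}\!\!\int_{x\cdot\omega=t+y}\!\!(\EE+\omega\cdot\FF)\le\int\EE(0)+\int_0^{t_1}\!\!\int_{x\cdot\omega>t+y}\!\!r .
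\end{equation}
We allow $y=-\infty$, in which case the second term is absent.

\begin{lemma}\label{flux}
Let $a_0$ and $a=(a_1,a_2)$ be real, $D=\nabla+ia$ and $\tilde e=\partial_ta-\nabla a_0$. Assume
\begin{equation}\label{lin}
(\partial_t+ia_0)\psi=q+g_1,\qquad(\partial_t+ia_0)q=D\cdot D\psi-m^2\psi+g_2 .
\end{equation}
Then $\EE=\half(|q|^2+|D\psi|^2+m^2|\psi|^2)$ and $\FF=\Re(\bar qD\psi)$ satisfy
\begin{equation}\label{id}
\partial_t\EE-\dv\FF=\Re\big(\bar qg_2+\overline{D\psi}\cdot Dg_1+m^2\bar\psi g_1\big)-\tilde e\cdot\Im(\psi\overline{D\psi})
\end{equation}
and $\EE+\omega\cdot\FF\ge\half|\omega^\perp\cdot D\psi|^2$. Consequently $\|D\psi\|_G^2+\|q\|^2_{L^\infty L^2}$ is bounded by a constant times the sum of $\int\EE(0)$ and the $L^1_{tx}$-norm of the right side of \eqref{id}.
\end{lemma}
\begin{proof}
The identity follows from $[\partial_t+ia_0,D]=i\tilde e$. Moreover
$$2(\EE+\omega\cdot\FF)=|q+\omega\cdot D\psi|^2+|\omega^\perp\cdot D\psi|^2+m^2|\psi|^2.$$
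Now apply \eqref{half}.
\end{proof}

\section{Local well-posedness in Coulomb gauge}\label{S3}

\begin{prop}\label{lwp}
Smooth solutions of \eqref{C} are determined by their data. For every $R>0$ there exists $T=T(s,m,R)>0$ and a continuous solution map from $\{\|U_0\|_{\HH^s}<R\}$ to $C^0(I,\HH^s)$. For every $\sigma>s$ it restricts to a continuous map from the intersection of this ball with $\HH^\sigma$ to $C^0(I,\HH^\sigma)$.
\end{prop}
\begin{proof}
We first remove the unbounded function $a_0$. Let $\vartheta=\int_0^ta_0\,dt'$ and $\Gamma=-\nabla\vartheta$, and replace $(\phi,\Pi)$ by $e^{i\vartheta}(\phi,\Pi)$. This does not change $\rho$, and the system becomes
\begin{equation}\label{C'}
\begin{aligned}
\partial_t\phi&=\Pi-i\alpha_0\phi,\\
\partial_t\Pi&=(\nabla+iA+i\Gamma)^2\phi-i\alpha_0\Pi-m^2\phi,\\
\partial_t^2A-\Delta A&=\PP\big(\JJ(\phi,\phi)-|\phi|^2(A+\Gamma)\big),\\
\partial_t\Gamma&=-\nabla a_0,\qquad\Gamma(0)=0 .
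\end{aligned}
\end{equation}
We iterate in the Banach space $\Xi$ of pairs $(U,\Gamma)$ such that $U\in C^0(I,\HH^s)$, $\|\phi\|_S+\|A\|_Y<\infty$, and $\widehat\Gamma\in C^0(I,L^1)$ is supported in $|\xi|\le2$. Let $T\le1$.

Suppose $\partial_t\phi=\Pi+g_1$ and $\partial_t\Pi=\Delta\phi+g_2$. Apply Lemma \ref{flux} with $a_0=0$, $a=0$, $m=0$ to each $Q_c^\lambda\phi_\mu$, sum the squares, and estimate $\|P_1\phi\|_{L^2}$ by integration in time. This gives
$$\|\phi\|_S+\|\Pi\|_{L^\infty H^{s-1}}\lesssim\|U_0\|_{\HH^s}+T^{1/2}\big(\|g_1\|_{L^2H^s}+\|g_2\|_{L^2H^{s-1}}\big).$$
If $\partial_t^2A-\Delta A=\PP j$, then by \eqref{Y}
$$\|A\|_Y+\|(A,\partial_tA)\|_{L^\infty(H^s\times H^{s-1})}\lesssim\|U_0\|_{\HH^s}+T^{1/2}\big([j]+\|P_1j\|_{L^2_{tx}}\big).$$

The terms $(A-P_1A)\cdot\nabla\phi$ and $[\JJ(\phi,\phi)]$ are estimated by Lemma \ref{null}. The functions $P_1A$ and $\Gamma$ are bounded with all derivatives, so they multiply every Sobolev space. The remaining cubic terms are covered by \eqref{cubic}. By \eqref{rho} we control $P_1\JJ(\phi,\phi)$ in $L^2$, $\widehat{\nabla a_0}$ in $L^1$ and $\alpha_0$ in $H^{2s}$. Then \eqref{mult} handles $\alpha_0\phi$ and $\alpha_0\Pi$.

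All terms are multilinear and gain at least $T^{1/2}$. So for small $T$ the contraction principle gives a solution in $\Xi$, and any two solutions in $\Xi$ with the same data agree near $t=0$. By the linear estimates smooth solutions lie in $\Xi$, so they are unique. The solution map is smooth on the ball, with bounded derivatives, and it commutes with translations.

If $U_0\in\HH^{s+k}$ with $k\in\mathbb N$, then $y\mapsto\tau_yU_0$ is $C^k$ with values in $\HH^s$. Hence $y\mapsto\tau_yU$ is $C^k$ with values in $C^0(I,\HH^s)$, that is, $U\in C^0(I,\HH^{s+k})$. By the chain rule the solution map is Lipschitz on bounded subsets of $\HH^{s+k}$ inside the ball. For $\sigma=s+k+\gamma$ with $k\ge0$ and $0<\gamma<1$ we use
$$\|U\|_{\HH^\sigma}^2\sim\|U\|^2_{\HH^{s+k}}+\int\|\tau_yU-U\|^2_{\HH^{s+k}}|y|^{-2-2\gamma}\,dy .$$
The Lipschitz bound dominates the integrand, uniformly in $t$, by that of the data. Dominated convergence gives continuity in time and continuous dependence in $\HH^\sigma$.

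Finally we undo the gauge transformation. We have $\vartheta(t,0)=0$, and $\nabla\vartheta=-\Gamma$ is bounded with all derivatives. So multiplication by $e^{-i\vartheta}$ is bounded on every Sobolev space, and it depends continuously on $t$ and $\Gamma$ in the strong operator topology.
\end{proof}

\section{The long time estimate}

In this section we prove Theorem \ref{T2}. Put
$$\delta=\kappa^{1-\epsilon},\qquad\theta=\kappa^{3\epsilon},\qquad\text{so that}\qquad T^{1/2}\delta\le\theta .$$
We write $x\la y$ if $x\le C_\eta\kappa^{-\eta}y$ for every $\eta>0$, where $C_\eta$ may depend on $s,\epsilon,R$. The number $\kappa$ is always assumed to be small. The low frequency part of the solution consists of
$$u=P_1\phi,\quad p=P_1\Pi,\quad a=P_1A,\quad v=Du,\quad B=\partial_1a_2-\partial_2a_1,$$
where $D=\nabla+ia$. Note that $u^\flat=\phi^\flat$ and $a^\flat=A^\flat$. We put $\alpha=A-a$.

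The low frequency electric field $\tilde e=\partial_ta-\nabla a_0$ is not in $L^2$ if the total charge is nonzero. We therefore subtract its static tail and set
$$e=\tilde e+e_*,\qquad e_*=P_{\le\kappa^5}\nabla a_0(0).$$
By \eqref{rho} we have $|\widehat\rho(0,\xi)|\lesssim\kappa$ for $|\xi|\le2$. Thus
\begin{equation}\label{estar}
\|e_*\|_{L^\infty}\lesssim\kappa^5,\qquad\|e(0)\|_{L^2}\lesssim\kappa\log^{1/2}(1/\kappa).
\end{equation}
The first two equations of \eqref{C} imply $\partial_t\rho=\dv j$. Together with the other two this gives
\begin{equation}\label{maxwell}
\partial_te=\nabla^\perp B+P_1j,\qquad\partial_tB=\curl e,\qquad\dv e=P_1\rho-P_{\le\kappa^5}\rho(0).
\end{equation}
In particular $e$ is continuous with values in $L^2$. Moreover $\partial_ta=\PP e$ and $\|\nabla a\|_{L^2}=\|B\|_{L^2}$.

We use a continuity argument for
\begin{align*}
\NN(T)={}&\|\phi\|_{S'}+\|A\|_Y+\|\Pi\|_{L^\infty H^{s-1}}+\|v\|_G\\
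&+\|(mu,e,B)\|_{L^\infty L^2}+\delta^2\|(u,a)\|_{L^\infty L^2}.
\end{align*}
For a smooth solution this is a continuous function of $T$: the sums over frequencies converge uniformly, \eqref{trace} bounds the flux on short intervals, and the profiles of $W_\lambda$ are $C^1$ in time. We shall use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{L^r}\le C_r\|f\|_{L^2}^{2/r}\|\nabla f\|_{L^2}^{1-2/r},\qquad2\le r<\infty .
\end{equation}
With Bernstein's inequality and $r$ large it gives $\|a(0)\|_{L^\infty}\la\kappa$. Hence $\|v(0)\|_{L^2}\la\kappa$, and by \eqref{estar}
\begin{equation}\label{N0}
\NN(0)\la\kappa .
\end{equation}
{\it In all lemmas of this section we assume $\NN(T)\le\delta$.}

\begin{lemma}\label{basic}
We have
\begin{gather}
\|(u,a)\|_{L^\infty_{tx}}+\|(\phi,A)\|_{L^\infty Z}+\|\phi^\sharp\|_S\la\delta,\label{b1}\\
\|\rho\|_{L^\infty H^{2s-2}}+\|\nabla a_0\|_{L^\infty_{tx}}\la\delta^2,\label{b2}
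\end{gather}
and for every vector field $b$
\begin{equation}\label{b3}
\|b\cdot\nabla\phi^\flat\|_{L^2_{tx}}\la\delta M(b).
\end{equation}
\end{lemma}
\begin{proof}
We have $\|(u,a)\|_{L^2}\le\delta^{-1}$ and $|\nabla|u||\le|v|$. So \eqref{GN}, applied to $|u|$ and $a$, and Bernstein's inequality give $\|(u,a)\|_{L^\infty}\lesssim_r\delta^{1-4/r}$ for every finite $r$. This is the first bound. The bound for $\|A\|_Z$ follows as well.

Since $\dv a=0$,
$$\Delta u=\dv v-ia\cdot v-|a|^2u .$$
Here $v$ has frequency $\le4$, so $\|\Delta u\|_{L^2}\la\delta+\delta^2+\delta^2\delta^{-1}\lesssim\delta$. Thus $\|u^\sharp\|_{L^2}\la\delta$ and
$$\|(au)^\sharp\|_{L^2}\lesssim\|\Delta(au)\|_{L^2}\lesssim\|\nabla a\|_{L^2}\|u\|_{L^\infty}+\|a\|_{L^\infty}\|\Delta u\|_{L^2}\la\delta^2 .$$
From $\nabla u^\sharp=v^\sharp-i(au)^\sharp$ and \eqref{trace} we get $\|\nabla u^\sharp\|_G\la\delta+T^{1/2}\delta^2\lesssim\delta$. Since $P_1\phi^\sharp=u^\sharp$ and $P_\mu\phi^\sharp=\phi_\mu$ for $\mu\ge2$, this proves \eqref{b1}.

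The first part of \eqref{b2} follows from \eqref{rho}, which also gives $|\widehat\rho(\xi)|\lesssim1$ for $|\xi|\le2$. Splitting at $|\xi|=\kappa^3$ we obtain
$$\|\nabla a_0\|_{L^\infty}\lesssim\int\chi\,|\widehat\rho|\,|\xi|^{-1}d\xi\lesssim\kappa^3+\log^{1/2}(1/\kappa)\|P_1\rho\|_{L^2}\la\delta^2.$$

Finally $\nabla\phi^\flat=v^\flat-i(au)^\flat$ with $\|v^\flat\|_G\lesssim\delta$ and $\|(au)^\flat\|_{L^2L^\infty}\la T^{1/2}\delta^2\le\delta$. This gives \eqref{b3}.
\end{proof}

Next we compare $P_1j$ with the current $\Im(u\bar v)=\JJ(u,u)-|u|^2a$ of the low frequency part. For $f=\phi$ and for $f=u$ we have
\begin{equation}\label{split}
\JJ(f,f)=\JJ(\phi^\flat,\phi^\flat)+\nabla\Im(\phi^\flat\overline{f^\sharp})+2\JJ(f^\sharp,\phi^\flat)+\JJ(f^\sharp,f^\sharp).
\end{equation}

\begin{lemma}\label{current}
We have $P_1j=\Im(u\bar v)+\nabla h+z$. Here $h$ has frequency $\lesssim1$, and for every vector field $b$
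$$\|h\|_{L^\infty L^2}\la\delta^2,\qquad\|b\cdot z\|_{L^1(J\times\R^2)}\la|J|^{1/2}\delta^2M(b).$$
\end{lemma}
\begin{proof}
Apply $P_1$ to \eqref{split} with $f=\phi$ and subtract \eqref{split} with $f=u$. The terms $\JJ(\phi^\flat,\phi^\flat)$ cancel. We take $h=P_1\Im(\phi^\flat\overline{\phi^\sharp})-\Im(\phi^\flat\overline{u^\sharp})$, which is bounded by \eqref{b1}. What remains is
\begin{align*}
z={}&P_1\big(2\JJ(\phi^\sharp,\phi^\flat)+\JJ(\phi^\sharp,\phi^\sharp)\big)-2\JJ(u^\sharp,\phi^\flat)-\JJ(u^\sharp,u^\sharp)\\
&+\big(|u|^2a-P_1(|\phi|^2A)\big).
\end{align*}
The last bracket is $\la\delta^3$ in $L^\infty L^2$, as we see by comparing both terms with $|\phi^\flat|^2A^\flat$ and using \eqref{cubic}. It contributes $|J|\delta^3M(b)\le|J|^{1/2}\delta^2M(b)$.

For the quadratic terms note that $P_1$ has an integrable kernel and $M$ is translation invariant. So
$$\|b\cdot P_1\JJ(f,g)\|_{L^1(J\times\R^2)}\lesssim|J|^{1/2}\|f\|_{L^\infty L^2}\,M(b)\sup_{M(b')\le1}\|b'\cdot\nabla g\|_{L^2_{tx}},$$
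and the same holds without $P_1$. The supremum is $\la\delta$ for $g=\phi^\flat$ by \eqref{b3}, and $\la\mu^{1-s}\delta$ for $g=\phi^\sharp_\mu$ by \eqref{b1}. In $P_1\JJ(\phi^\sharp,\phi^\sharp)$ only dyadic pieces of comparable frequency interact, and $\sum_\mu\mu^{-s}\mu^{1-s}<\infty$.
\end{proof}

The following lemma is the main point of the proof. It says that the low frequency Maxwell field obeys the same bilinear estimate as a free wave on the whole interval.

\begin{lemma}\label{key}
We have $M(\partial_ta)+M(\partial_1a)+M(\partial_2a)+M(e)\la\delta$.
\end{lemma}
\begin{proof}
The field $P_1W=\partial_ta+i|\nabla|a$ is $\lesssim\delta$ in $L^\infty L^2$ and solves $(\partial_t-i|\nabla|)P_1W=\PP P_1j$. For dyadic $\lambda\in[\kappa,2]$ let
$$W^\lambda=(P_{\le\lambda}-P_{\le\lambda/2})P_1W,$$
with profile $w^\lambda$. Let $J=[t,t']$. As in \eqref{dual}, $\|w^\lambda(t')-w^\lambda(t)\|_{L^2}$ is bounded by the supremum of $|\int_J\int b\cdot P_1j|$ over divergence-free free waves $b$ with $\|b(0)\|_{L^2}\le1$ and Fourier support in $|\xi|\sim\lambda$.

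We insert Lemma \ref{current}. The term $\nabla h$ drops out. By \eqref{free} we have $M(b)\lesssim1$, so $z$ contributes $\la|J|^{1/2}\delta^2$. For the main term write $b=\nabla^\perp\zeta$, where $\zeta$ is a scalar free wave with $\|\zeta\|_{L^2}\lesssim\lambda^{-1}$. Since $[D_1,D_2]=iB$,
$$\int b\cdot\Im(u\bar v)\,dx=-\int\zeta\,\curl\Im(u\bar v)\,dx=-\int\zeta\big(2\Im(v_1\bar v_2)-B|u|^2\big)\,dx .$$
For every $\omega\in S^1$ we have $\Im(v_1\bar v_2)=\Im\big((\omega\cdot v)(\omega^\perp\cdot\bar v)\big)$. Decomposing $\zeta$ into plane waves by Lemma \ref{plane}, we obtain
\begin{align*}
\Big|\int_J\int\zeta\,\Im(v_1\bar v_2)\Big|&\le\int_{S^1}\|\zeta_\omega\|_{L^2}\,d\omega\;\Phi(v)\,\|v\|_{L^2(J\times\R^2)}\\
&\lesssim d:=|J|^{1/2}\lambda^{-1/2}\delta^2.
\end{align*}
By \eqref{b1} the term with $B|u|^2$ is $\la|J|\lambda^{-1}\delta^3=d^2/\delta$. The increment of $w^\lambda$ is also trivially $\lesssim\delta$. Therefore
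$$\|w^\lambda(t')-w^\lambda(t)\|_{L^2}\la\min(\delta,\,d+d^2/\delta)\lesssim d .$$
It follows that
$$\|W^\lambda\|_X\la\delta+T^{1/2}\lambda^{-1/2}\delta^2\lesssim\lambda^{-1/2}\delta,$$
and \eqref{B1} gives $M(W^\lambda)\la\delta$. There are $O(\log\frac1\kappa)$ values of $\lambda$. The rest of $P_1W$ has frequency $\lesssim\kappa$, so it is $\lesssim\kappa\delta$ in $L^\infty_{tx}$ and is covered by \eqref{Mtriv}.

The same argument applies to $\partial_k|\nabla|^{-1}P_1W$. Taking real and imaginary parts gives the claim for $\partial_ta$ and $\partial_ka$. The field $e-\partial_ta=e_*-\nabla a_0$ is $\lesssim\delta$ in $L^\infty L^2$, and it is $\la\delta^2$ in $L^\infty_{tx}$ by \eqref{estar} and \eqref{b2}. So \eqref{Mtriv} applies to it.
\end{proof}

We now derive equations for the frequency localized pieces of $\phi$.

\begin{lemma}\label{errors}
Let $Q=P_1$, or let $Q=Q_c^\lambda P_\mu$ with $\lambda\ge1$ and $\mu\ge2$. Then $\psi=Q\phi$ and $q=Q\Pi$ satisfy \eqref{lin} with errors $g_1^Q,g_2^Q$, where $g_1^Q$ has frequency $\lesssim1$ or $\lesssim\mu$, respectively. Moreover
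\begin{gather}
\|g_1^{P_1}\|_{L^2_{tx}}+\|g_2^{P_1}\|_{L^2_{tx}}\la\delta^2,\label{glow}\\
\sum_{\mu\ge2}\mu^{2s-2}\sup_{\lambda\ge1}\sum_c\big(\mu^2\|g_1^Q\|^2_{L^2_{tx}}+\|g_2^Q\|^2_{L^2_{tx}}\big)\la\delta^4.\label{ghigh}
\end{gather}
\end{lemma}
\begin{proof}
Put
$$f_1=-i\alpha_0\phi,\qquad f_2=-i\alpha_0\Pi+2i\alpha\cdot\nabla\phi-\big(|A|^2\phi-|A^\flat|^2\phi^\flat\big).$$
Applying $Q$ to \eqref{C} gives
\begin{align*}
g_1^Q&=Qf_1-i[Q,a_0]\phi,\\
g_2^Q&=Qf_2-i[Q,a_0]\Pi+2i[Q,a\cdot\nabla]\phi+|a|^2\psi-Q(|A^\flat|^2\phi^\flat).
\end{align*}

{\bf The terms $f_1,f_2$.} We claim that $\|f_1\|_{L^2H^s}+\|f_2\|_{L^2H^{s-1}}\la\delta^2$. By Lemma \ref{sob} and Lemma \ref{basic} all terms except $\alpha\cdot\nabla\phi$ are $\la T^{1/2}\delta^3\le\delta^2$. The term $\alpha\cdot\nabla\phi^\sharp$ is covered by Lemma \ref{null}. By \eqref{b3} and \eqref{B1},
\begin{align*}
\|\alpha\cdot\nabla\phi^\flat\|_{L^2H^{s-1}}&\la\delta\sum_{\nu\ge2}\nu^{s-1}M(A_\nu)\\
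&\lesssim\delta^2\sum_{\nu\ge2}\nu^{-1/2}\log(2+\nu T)\la\delta^2.
\end{align*}
By almost orthogonality the contributions of $Qf_1$ and $Qf_2$ satisfy \eqref{glow} and \eqref{ghigh}.

{\bf The commutators.} The kernel $k$ of $Q$ satisfies $\int(1+|y|)|k(y)|\,dy\lesssim1$, uniformly in $c,\lambda,\mu$. Hence
$$\|[Q,a_0]f\|_{L^2}\lesssim\|\nabla a_0\|_{L^\infty}\|f\|_{L^2}.$$
Furthermore
$$[Q,a\cdot\nabla]f=-\sum_{l=1}^2\int\int_0^1y_l\,k(y)\;\tau_{ry}\partial_la\cdot\tau_y\nabla f\,dr\,dy .$$
So Lemma \ref{key} and \eqref{b3} give
$$\|[Q,a\cdot\nabla]f\|_{L^2_{tx}}\la\delta\|\nabla f\|_G,\qquad\|[Q,a\cdot\nabla]\phi^\flat\|_{L^2_{tx}}\la\delta^2.$$

Since $a$ and $a_0$ have frequency $\le2$, we may replace $f$ by $\tilde Qf$ in the commutators. Here $\tilde Q$ is the sum of those $Q^\lambda_{c'}P_{\mu'}$, $\mu'\ge1$, whose symbols are supported within distance $2$ of the support of the symbol of $Q$; for $Q=P_1$ we take $\lambda=\mu=1$. There are $O(1)$ such terms, they have $\mu'\sim\mu$, and for fixed $\lambda$ each of them occurs for $O(1)$ operators $Q$. Summing the squares, we see that $[Q,a\cdot\nabla]\phi^\sharp$ contributes $\la\delta\|\phi^\sharp\|_S\la\delta^2$ to the norms in \eqref{glow} and \eqref{ghigh}. The terms $[Q,a_0]\phi^\sharp$ and $[Q,a_0]\Pi$ contribute $\la T^{1/2}\delta^3\le\delta^2$.

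The commutators with $\phi^\flat$ vanish unless $\mu\lesssim1$, which leaves $O(1)$ operators $Q$ for each $\lambda$. It remains to bound $[Q,a_0]\phi^\flat$. The product $a_0^\flat\phi^\flat$ has frequency $\le\half$, and the symbol of $Q$ is constant on $|\xi|\le1$. So $[Q,a_0^\flat]\phi^\flat=0$. On the other hand
$$\|[Q,a_0^\sharp]\phi^\flat\|_{L^2}\lesssim\|P_1\rho\|_{L^2}\|\phi^\flat\|_{L^\infty}\la\delta^3,$$
which again contributes $T^{1/2}\delta^3$.

{\bf The last two terms of $g_2^Q$.} For $\mu\ge2$ their sum is $|a|^2\psi$, and $\||a|^2\|_{L^\infty}\la\delta^2$. For $Q=P_1$ it is $|a|^2u-|a^\flat|^2u^\flat$, which has frequency $\lesssim1$ and is estimated by \eqref{cubic}. In both cases the contribution is $\la T^{1/2}\delta^3\le\delta^2$.
\end{proof}

We can now improve the bounds, first for the high frequencies.

\begin{lemma}\label{high}
We have $\|\phi\|_{S'}+\|\Pi-p\|_{L^\infty H^{s-1}}+\|A\|_Y\la\kappa+\theta\delta$.
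\end{lemma}
\begin{proof}
Let $Q=Q_c^\lambda P_\mu$ with $\mu\ge2$, and put $n=\|\nabla\psi\|_G+\|q\|_{L^\infty L^2}$, which is finite. Then $\|\psi\|_{L^\infty L^2}\lesssim n/\mu$. By \eqref{b1} and \eqref{trace},
$$\|D\psi-\nabla\psi\|_G=\|a\psi\|_G\la\delta\big(1+(T\mu)^{1/2}\big)n/\mu\lesssim\theta n .$$
By Lemma \ref{key} and \eqref{estar},
$$\|\tilde e\cdot\Im(\psi\overline{D\psi})\|_{L^1_{tx}}\le\|\psi\|_{L^2_{tx}}\|\tilde e\cdot D\psi\|_{L^2_{tx}}\la T^{1/2}\delta n^2\le\theta n^2 .$$
Since $\theta$ is a positive power of $\kappa$, both terms can be absorbed when we apply Lemma \ref{flux}. Using also $\|Dg_1^Q\|_{L^2}\lesssim\mu\|g_1^Q\|_{L^2}$ we obtain
$$n\lesssim\|(\nabla\psi,q)(0)\|_{L^2}+T^{1/2}\big(\mu\|g_1^Q\|_{L^2_{tx}}+\|g_2^Q\|_{L^2_{tx}}\big).$$
Summation by means of \eqref{ghigh} gives the claim for $\phi$ and $\Pi-p$.

By \eqref{Y} it remains to show $[j]\la\delta^2$. We use \eqref{split} with $f=\phi$. The gradient is annihilated by $\PP$. The terms $\JJ(\phi^\flat,\phi^\flat)$ and $|\phi^\flat|^2A^\flat$ have frequency $<1$ and do not contribute. The rest of $|\phi|^2A$ is $\la T^{1/2}\delta^3$ in $L^2H^{s-1}$ by \eqref{cubic}, and $\JJ(\phi^\sharp,\phi^\sharp)$ is covered by Lemma \ref{null}.

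Finally let $b$ be as in \eqref{dual}, so that $M(b)\lesssim\lambda^{1/2}$. In $\int b\cdot\JJ(\phi^\sharp,\phi^\flat)$ only the frequencies $\ge\lambda/4$ of $\phi^\sharp$ matter. So \eqref{b3} gives
$$\Big|\int_J\int b\cdot\JJ(\phi^\sharp,\phi^\flat)\Big|\la|J|^{1/2}\lambda^{-s}\lambda^{1/2}\delta^2.$$
Hence $[\JJ(\phi^\sharp,\phi^\flat)]^2\la\delta^4\sum_\lambda\lambda^{-1}\lesssim\delta^4$.
\end{proof}

\begin{lemma}\label{low}
We have
$$\|v\|_G+\|(p,mu,e,B)\|_{L^\infty L^2}+\delta^2\|(u,a)\|_{L^\infty L^2}\la\kappa+\theta^{1/2}\delta .$$
\end{lemma}
\begin{proof}
Let $g_l=g_l^{P_1}$ and
$$\EE=\tfrac12\big(|p|^2+|v|^2+m^2|u|^2+|e|^2+B^2\big),\qquad\FF=\Re(\bar pv)-e^\perp B .$$
By \eqref{maxwell},
$$\partial_t\tfrac12(|e|^2+B^2)+\dv(e^\perp B)=e\cdot P_1j .$$
We add this to \eqref{id} for $(u,p)$ and insert Lemma \ref{current}. The terms $\tilde e\cdot\Im(u\bar v)$ cancel, and we find
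\begin{align*}
\partial_t\EE-\dv\FF={}&\Re\big(\bar pg_2+\bar v\cdot Dg_1+m^2\bar ug_1\big)\\
&+e_*\cdot\Im(u\bar v)+e\cdot z+e\cdot\nabla h .
\end{align*}
The Maxwell part of $2(\EE+\omega\cdot\FF)$ is $(\omega\cdot e)^2+(\omega^\perp\cdot e+B)^2$. Thus
\begin{equation}\label{pos}
\EE+\omega\cdot\FF\ge\tfrac12|\omega^\perp\cdot v|^2+\tfrac12(\omega\cdot e)^2 .
\end{equation}

We apply \eqref{half}. By \eqref{N0} we have $\int\EE(0)\la\kappa^2$. By \eqref{glow} the first source term is $\la\delta\cdot T^{1/2}\delta^2\le\theta\delta^2$ in $L^1_{tx}$. The second is $\lesssim T\kappa^5\delta^{-1}\delta\le\kappa^3$. By Lemma \ref{current} and Lemma \ref{key},
$$\|e\cdot z\|_{L^1_{tx}}\la T^{1/2}\delta^3\le\theta\delta^2 .$$
In the last term we integrate by parts:
$$\int_0^{t_1}\!\!\int_{x\cdot\omega>t+y}\!\!e\cdot\nabla h=-\int_0^{t_1}\!\!\int_{x\cdot\omega=t+y}\!\!h\,\omega\cdot e-\int_0^{t_1}\!\!\int_{x\cdot\omega>t+y}\!\!h\,\dv e .$$
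By \eqref{maxwell} and \eqref{b2} we have $\|\dv e\|_{L^2}\la\delta^2$. So the second integral is $\la T\delta^4\le\theta^2\delta^2$. In the first we use $|h\,\omega\cdot e|\le\frac14(\omega\cdot e)^2+h^2$. The part $\frac14(\omega\cdot e)^2$ is absorbed by \eqref{pos}, and by \eqref{trace} the integral of $h^2$ is $\la T\delta^4\le\theta^2\delta^2$.

Taking $y=-\infty$, and then the supremum over $\omega$ and finite $y$, we arrive at
$$\|v\|_G^2+\|(p,mu,e,B)\|^2_{L^\infty L^2}\la\kappa^2+\theta\delta^2 .$$

Finally $a_0$ is real, so $|\frac d{dt}\|u\|_{L^2}|\le\|p\|_{L^2}+\|g_1\|_{L^2}$. Also $\|\partial_ta\|_{L^2}\le\|e\|_{L^2}$. Hence
$$\delta^2\|(u,a)\|_{L^\infty L^2}\la\delta^2\big(R+T\delta+T^{1/2}\delta^2\big)\lesssim\kappa+\theta^2\delta .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $T'\le T$. By Lemma \ref{high} and Lemma \ref{low}, applied on $[0,T']$, the bound $\NN(T')\le\delta$ implies
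$$\NN(T')\la\kappa+\theta^{1/2}\delta=\kappa+\kappa^{1+\epsilon/2}.$$
For small $\kappa$ this gives $\NN(T')\le\delta/2$. By \eqref{N0} also $\NN(0)\le\delta/2$. Since $\NN$ is continuous, we conclude that $\NN(T)\le\delta$. Therefore $\|U(t)\|_{\HH^s}\lesssim\delta^{-1}=\kappa^{-1+\epsilon}$, which is at most $\kappa^{-1}$ for small $\kappa$.
\end{proof}

\section{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{T1}]
By time reversal it suffices to consider $t\ge0$. Let $\half<s<1$ and $R\ge1$. We first prove \eqref{growth} for a smooth solution on $[0,T]$ with $\|U_0\|_{\HH^s}\le R$.

For $N\ge1$ put
$$(\phi^N,A^N,A_0^N)(t,x)=N^{-1}(\phi,A,A_0)\big(\tfrac tN,\tfrac xN\big),\qquad\Pi^N(t,x)=N^{-2}\Pi\big(\tfrac tN,\tfrac xN\big).$$
This is a solution on $[0,NT]$ with mass $m/N$. The potential $A_0^N$ differs from our normalization by a function of $t$. We remove it by multiplying $(\phi^N,\Pi^N)$ by a phase depending only on $t$, which affects no norm.

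The scaling preserves the $L^2$-norms of $\phi$ and $A$. From $N^{-1}\langle\xi\rangle\le\langle\xi/N\rangle\le\langle\xi\rangle$ we get
\begin{gather*}
\|(\nabla\phi^N,\Pi^N,\nabla A^N,\partial_tA^N)(0)\|_{H^{s-1}}\le C_0RN^{-s},\\
\|U(t)\|_{\HH^s}\lesssim N\|U^N(Nt)\|_{\HH^s}.
\end{gather*}
Let $\kappa=(C_0R+m)N^{-s}$ and $\epsilon=\frac1{16}(2s-1)(1-s)$. Then
$$\gamma:=s(2-8\epsilon)-1\ge\tfrac12(2s-1)(1+s)>0 .$$
Choose $N=C_1(1+T)^{1/\gamma}$ with $C_1=C_1(s,m,R)$ large. Then $\kappa\le\kappa_0$, $m/N\le\kappa$ and $NT\le\kappa^{-2+8\epsilon}$. Theorem \ref{T2} yields
$$\sup_{[0,T]}\|U(t)\|_{\HH^s}\lesssim N\kappa^{-1}\lesssim N^{1+s}\lesssim(1+T)^{\frac2{2s-1}} .$$

In Proposition \ref{lwp} the existence time depends only on the $\HH^s$-norm, and higher regularity persists. So smooth solutions are global and satisfy \eqref{growth}.

Now let $\sigma>\half$ and $U_0\in\HH^\sigma$. Choose $s\in(\half,1)$ with $s\le\sigma$, and smooth data which converge to $U_0$ in $\HH^\sigma$. On any interval $[0,T]$ the corresponding solutions are uniformly bounded in $\HH^s$. Finitely many applications of Proposition \ref{lwp}, with a fixed time step, show that they converge in $C^0([0,T],\HH^\sigma)$. They also show that the limit solves \eqref{C}, does not depend on the approximating sequence, and depends continuously on $U_0$. The bound \eqref{growth} passes to the limit.
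\end{proof}

\end{document}
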